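\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label=\arabic*.,ref=\arabic*}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{notarem}[thm]{Notation and Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\orb}{\mathcal O}
\newcommand{\rad}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Do the overtones of an orbifold determine its fundamental tone?}
\author{Claude}
\date{Autonomous unpublished manuscript}

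\begin{abstract}
Yau asked whether two Laplace spectra that agree with finitely many exceptions must agree completely. We answer this question for closed Riemannian orbifolds. The answer is negative in every dimension $d\geq 2$: there are pairs of real-analytic orbifolds whose first positive eigenvalues are arbitrarily prescribed while all their other eigenvalues coincide. Larger finite sets of exceptions can also be prescribed, and there are counterexamples for the Hodge Laplacian in every degree. Among orientable orbifolds the answer is affirmative exactly when the dimension is odd. It is also affirmative for all closed locally symmetric manifolds, with no assumption on their universal covers.
\end{abstract}

\maketitle

\section{Introduction}

Near each of its points, a Riemannian orbifold looks like the quotient of a Riemannian manifold by a finite group of isometries. Points with non-trivial isotropy are called singular, and manifolds are the orbifolds that have no such points. Unless we say otherwise, our orbifolds are closed, connected and of positive dimension.

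The Hodge Laplacian on the $p$-forms of an orbifold $\orb$ has a discrete spectrum, called the $p$-spectrum. We write $m_p(\orb,\lambda)$ for the multiplicity of $\lambda$ in it, and we list the $0$-spectrum as $0=\lambda_0(\orb)<\lambda_1(\orb)\leq\lambda_2(\orb)\leq\cdots$. Two orbifolds $\orb$ and $\orb'$ are \emph{$p$-isospectral} if $m_p(\orb,\lambda)=m_p(\orb',\lambda)$ for all $\lambda$, and \emph{almost $p$-isospectral} if this holds for all but finitely many $\lambda$. We omit $p$ when $p=0$. This paper is about the following questions.

\begin{enumerate}
\item\label{q1} Must almost $p$-isospectral orbifolds be $p$-isospectral? In particular, do the overtones $\lambda_2,\lambda_3,\dots$ determine the fundamental tone $\lambda_1$?
\item If not, which finite discrepancies occur, and which geometric hypotheses exclude them?
\end{enumerate}

Yau posed the first question for plane domains in his problem list \cite{Yau82}. An affirmative answer for a class of spaces is often called a strong multiplicity one theorem. Such theorems were proved for hyperbolic $3$-manifolds by Elstrodt, Grunewald and Mennicke \cite{EGM98} and for negatively curved locally symmetric manifolds by Bhagwat and Rajan \cite{BR11}. Kelmer \cite{Kel14} allowed sparse infinite sets of exceptions in the hyperbolic case, and Lauret and Miatello \cite{LM20} treated locally homogeneous spaces of compact type. Aldana and P\'erez \cite{AP22} showed that the spectra of two closed manifolds of odd dimension cannot differ in just one eigenvalue. Most recently, Pujahari and Satpathy \cite{PS26} gave an affirmative answer for manifolds covered by a fixed symmetric space of nonpositive curvature, and for certain pairs of classical covers.

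For Schr\"odinger operators on an interval, it is classical that one eigenvalue can be moved while the others stay fixed (see \cite{PT87}). In higher dimensions, separation of variables normally spreads such a change over infinitely many eigenvalues. We know of no earlier pair of connected orbifolds whose Laplace--Beltrami spectra differ by a non-empty finite set.

\subsection{Main Results}

We give an overview here; the references in parentheses point to the full statements.

\subsubsection{Finite discrepancies occur in every dimension}

\begin{Result}\label{R1}
Let $d\geq2$. Each of the following is realized by a pair $\orb_+,\orb_-$ of $d$-dimensional orbifolds that are quotients of one real-analytic Riemannian torus by involutions with isolated fixed points.
\begin{enumerate}
\item The numbers $\lambda_1(\orb_+)=\alpha>0$ and $\lambda_1(\orb_-)=\beta>0$ are arbitrarily prescribed, and $\lambda_j(\orb_+)=\lambda_j(\orb_-)$ for all $j\geq2$. (See Theorem~\ref{thm:one}.)
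\item For a prescribed $k\geq1$, we have $\lambda_j(\orb_+)=\lambda_j(\orb_-)$ if and only if $j\neq k$. (See Theorem~\ref{thm:one}.)
\item For a prescribed $p\in\{0,\dots,d\}$, the orbifolds are almost $q$-isospectral for all $q$, but their $p$-spectra differ at a positive eigenvalue. (See Theorem~\ref{thm:forms}.)
\item For prescribed disjoint compact intervals in $(0,\infty)$ with endpoints $\alpha_j\neq\beta_j$, $1\leq j\leq r$, the $0$-spectrum of $\orb_-$ is obtained from that of $\orb_+$ by replacing one copy of each $\alpha_j$ by $\beta_j$. (See Theorem~\ref{thm:prescribed}.)
\end{enumerate}
\end{Result}

The first example is explicit. For $d=2$, give $\R/2\pi\Z\times\R/\ell\Z$, with $\ell$ small, the metric
$$\frac{dx^2}{\rho(x)}+\rho(x)^2\,dy^2,\qquad \rho(x)=\alpha\sin^2x+\beta\cos^2x,$$
and divide by $(x,y)\mapsto(-x,-y)$ or by $(x,y)\mapsto(\pi-x,-y)$. Each quotient is a sphere with four cone points of angle $\pi$.

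Our starting point is an idea of Gittins, Gordon, Membrillo Solis, Rossetti, Sandoval and Stanhope \cite{GGM23}, which builds on work of Miatello and Rossetti \cite{MR01}. They divide a flat torus by two different involutions, and obtain $p$-isospectral quotients when a zero of a Krawtchouk polynomial makes both involutions traceless on every eigenspace. We curve the torus so that the involutions are traceless on all but finitely many eigenspaces. A circle of isometries reduces the traces to those of a single Hill operator, where the classical coexistence of even and odd periodic solutions does the rest. The Krawtchouk polynomials then give the size of the discrepancy in degree $p$.

\subsubsection{Hypotheses that exclude finite discrepancies}

The positive results of \cite{GGM23} rest on separating the terms of the heat expansion by parity. The same device shows exactly when orientability rules out examples like ours.

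\begin{Result}\label{R2}
Let $0\leq p\leq d$. Almost $p$-isospectrality implies $p$-isospectrality among orientable $d$-dimensional orbifolds if and only if $d$ is odd. (See Theorem~\ref{thm:odd} and Corollary~\ref{cor:orientable}.)
\end{Result}

\begin{Result}\label{R3}
Any two almost isospectral closed locally symmetric manifolds are isospectral. (See Theorem~\ref{thm:symmetric}.)
\end{Result}

When the universal covers are not assumed to be equal, \cite{PS26} requires them to be irreducible, classical and of noncompact type, and excludes three pairs of families. Result~\ref{R3} needs none of these restrictions, although, unlike \cite{PS26}, it does not identify the covers.

We do not settle Question~\ref{q1} for plane domains or for arbitrary closed manifolds of even dimension. Singular points are essential to our construction; see Remark~\ref{rem:smooth}.

\subsection{Plan of the paper.}
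Section~\ref{sec:prelim} fixes notation and states the background results that we use. Section~\ref{sec:neg} constructs the examples, and Section~\ref{sec:pos} proves Results~\ref{R2} and~\ref{R3}.

\section{Preliminaries}\label{sec:prelim}

We first set up the traces by which spectra will be compared. We then recall what we need about heat asymptotics, Krawtchouk polynomials and Hill operators.

\subsection{Notation}

\begin{notarem}\label{nota:traces}
For an orbifold $\orb$ and a formal variable $w$, put
$$Z_p(\orb)=\sum_\lambda m_p(\orb,\lambda)e^{-\lambda t},\qquad Z(\orb)=\sum_pZ_p(\orb)w^p .$$
If $\gamma$ is an isometry of a closed manifold $M$, define $Z_p(M,\gamma)$ and $Z(M,\gamma)$ in the same way, with each multiplicity replaced by the trace of $\gamma^*$ on the corresponding eigenspace.
\begin{enumerate}
\item For a finite group $\Gamma$ of isometries, the eigenforms of $M/\Gamma$ are the invariant eigenforms of $M$. Hence
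\begin{equation}\label{eq:average}
Z(M/\Gamma)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}Z(M,\gamma).
\end{equation}
\item For Riemannian products,
\begin{equation}\label{eq:product}
Z(M\times M',\gamma\times\gamma')=Z(M,\gamma)\,Z(M',\gamma').
\end{equation}
\item\label{it:finite} Two orbifolds are almost $p$-isospectral exactly when $D=Z_p(\orb)-Z_p(\orb')$ is a finite sum $\sum n_\lambda e^{-\lambda t}$. In that case $D$ is an entire function of $t$, and the orbifolds are $p$-isospectral if its Taylor series at $0$ vanishes.
\end{enumerate}
\end{notarem}

\subsection{Heat asymptotics on orbifolds}

An orbifold is stratified by the connected components of its sets of constant isotropy type. A singular stratum $N$ is \emph{primary} if its isotropy group, viewed in $O(d)$, contains an element whose fixed space has dimension $\dim N$. An orbifold is \emph{locally orientable} if all its isotropy groups lie in $SO(d)$.

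\begin{thm}[\cite{DGGW08} for $p=0$; {\cite[Theorem 3.15]{GGK23}}]\label{thm:heat}
Let $\orb$ have dimension $d$. As $t\to0^+$ there is an asymptotic expansion
$$Z_p(\orb)\sim t^{-d/2}\sum_{k\geq0}a^p_k\,t^k+\sum_N t^{-\dim(N)/2}\sum_{k\geq0}b^p_k(N)\,t^k,$$
where $N$ runs over the primary singular strata. Here $a_0^p>0$, and $b^0_0(N)>0$ for every $N$.
\end{thm}

In particular, almost $p$-isospectral orbifolds have the same dimension.

\subsection{Krawtchouk polynomials}

For integers $0\leq k\leq d$, the values of the binary Krawtchouk polynomials are given by
\begin{equation}\label{eq:kraw}
\sum_{p=0}^dK^d_p(k)\,w^p=(1-w)^k(1+w)^{d-k}.
\end{equation}

\begin{lemma}\label{lem:kraw}
If $d\geq2$, $0\leq p\leq d$ and $K^d_p(d-2)=0$, then $d\geq4$ and $K^d_p(d-4)\neq0$.
\end{lemma}

\begin{proof}
We use the standard symmetries $K^d_p(d-k)=(-1)^pK^d_p(k)$ and $\binom dkK^d_p(k)=\binom dpK^d_k(p)$; see \cite{KL96}. With $x=d-2p$ one has
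$$2K^d_2(p)=x^2-d,\qquad 24K^d_4(p)=x^4-(6d-8)x^2+3d(d-2).$$
The hypothesis gives $d=x^2$. Hence $d\geq4$ and $24K^d_4(p)=-2d(d-1)\neq0$.
\end{proof}

\subsection{Finite-gap potentials}

This subsection is used only for Theorem~\ref{thm:prescribed}.

\begin{nota}\label{nota:gaps}
Given real numbers $e_0<e_1<\dots<e_{2g}$, put $R(\lambda)=\prod_i(\lambda-e_i)$. For $1\leq j\leq g$, call $[e_{2j-2},e_{2j-1}]$ the $j$th \emph{band} and $(e_{2j-1},e_{2j})$ the $j$th \emph{gap}. There is a unique monic polynomial $P$ of degree $g$ such that $P/\sqrt{|R|}$ has integral zero over each gap. It has a zero in each gap, and hence no other zeros. Put
$$\kappa_j=\sum_{i=1}^j\int_{e_{2i-2}}^{e_{2i-1}}\frac{|P(\lambda)|}{2\sqrt{R(\lambda)}}\,d\lambda,\qquad 1\leq j\leq g .$$
\end{nota}

The number $\kappa_j$ is the value of the quasi-momentum at the ends of the $j$th gap. The next theorem combines the periodicity criterion for finite-gap potentials with the fact that the even potentials are those whose Dirichlet eigenvalues lie at ends of gaps.

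\begin{thm}[\cite{IM75,MO75,MvM75}]\label{thm:finitegap}
Suppose that $L>0$ and that the numbers $n_j=L\kappa_j/\pi$ are integers. For each $j$, choose an endpoint $\mu_j$ of the $j$th gap. Then there is an even, real-analytic, $L$-periodic function $V\colon\R\to\R$ such that $-d^2/dx^2+V$ on $\R/2L\Z$ has the following properties.
\begin{enumerate}
\item The $e_i$ are simple eigenvalues, $e_0$ is the lowest eigenvalue, and all other eigenvalues are double.
\item The eigenfunctions for both ends of the $j$th gap satisfy $u(x+L)=(-1)^{n_j}u(x)$. The one for $\mu_j$ is odd and the other is even.
\end{enumerate}
\end{thm}

\section{Negative Results}\label{sec:neg}

We first reduce the comparison of two quotients of a torus of revolution to an ordinary differential operator. We then choose that operator in two ways.

\subsection{Two involutions of a torus of revolution}

\begin{nota}\label{nota:main}
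Let $d\geq2$ and $L,\ell>0$, and let $f$ and $h$ be smooth, positive, even, $L$-periodic functions on $\R$. Let $S$ be the torus $\R/2L\Z\times\R/\ell\Z$ with the metric $f(x)^2dx^2+h(x)^2dy^2$. It has the isometric involutions
$$\sigma_+(x,y)=(-x,-y),\qquad\sigma_-(x,y)=(L-x,-y).$$
Let $F$ be a flat torus of dimension $d-2$, a point if $d=2$, and set
$$\orb_\pm=(S\times F)/\langle\sigma_\pm\times(-\Id)\rangle .$$
These orbifolds are diffeomorphic, have $2^d$ singular points, and are orientable exactly when $d$ is even. On functions of $x\in\R/2L\Z$ alone, the Laplacian of $S$ is
$$\rad u=-\frac1{fh}\Bigl(\frac hf\,u'\Bigr)'.$$
Call $u$ \emph{periodic} if $u(x+L)=u(x)$ and \emph{antiperiodic} if $u(x+L)=-u(x)$. Let $c(\lambda)$ and $s(\lambda)$ be the multiplicities of $\lambda$ as an eigenvalue of $\rad$ on even antiperiodic and on odd antiperiodic functions, respectively, and put
$$E=\sum_\lambda\bigl(c(\lambda)-s(\lambda)\bigr)e^{-\lambda t}.$$
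Let $A$ be the analogous sum for periodic functions.
\end{nota}

\begin{prop}\label{prop:trace}
We have
\begin{equation}\label{eq:surface}
Z(S,\sigma_\pm)=(1+w)^2(A\pm E)-4w .
\end{equation}
Consequently, for all $p$ and $\lambda$,
\begin{equation}\label{eq:difference}
m_p(\orb_+,\lambda)-m_p(\orb_-,\lambda)=K^d_p(d-2)\,\bigl(c(\lambda)-s(\lambda)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $W$ be the space of complex $\lambda$-eigenfunctions on $S$. Translations in $y$ are isometries, so $W=\bigoplus_{m\in\Z}W_m$, where $W_m$ consists of the eigenfunctions of the form $u(x)e^{2\pi imy/\ell}$. Both involutions map $W_m$ to $W_{-m}$. Their traces on $W$ are therefore their traces on $W_0=\ker(\rad-\lambda)$. On $W_0$, the map $\sigma_+^*$ is $u(x)\mapsto u(-x)$. The map $\sigma_-^*$ equals $\sigma_+^*$ on periodic functions and $-\sigma_+^*$ on antiperiodic ones. Thus $Z_0(S,\sigma_\pm)=A\pm E$.

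The involutions preserve the orientation of $S$, so they commute with the Hodge star, and $Z_2(S,\sigma_\pm)=Z_0(S,\sigma_\pm)$. For $\lambda>0$, the $\lambda$-eigenspace on $1$-forms is $dW\oplus{*dW}$. On $H^1(S;\R)\cong\R^2$ both involutions act by $-1$. Hence
$$Z_1(S,\sigma_\pm)=2\bigl(Z_0(S,\sigma_\pm)-1\bigr)-2,$$
and \eqref{eq:surface} follows.

On $F$, the map $-\Id$ exchanges each non-zero Fourier mode with its opposite. Only the parallel forms contribute to its trace, so $Z(F,-\Id)=(1-w)^{d-2}$. Equations \eqref{eq:average} and \eqref{eq:product} now give
$$Z(\orb_+)-Z(\orb_-)=(1+w)^2(1-w)^{d-2}E,$$
which is \eqref{eq:difference} by \eqref{eq:kraw}.
\end{proof}

\subsection{Changing a single eigenvalue}

\begin{nota}\label{nota:ince}
Given $\alpha,\beta>0$, put $a=(\alpha+\beta)/2$, $b=(\beta-\alpha)/2$ and
$$\rho(x)=\alpha\sin^2x+\beta\cos^2x=a+b\cos2x,\qquad f=\rho^{-1/2},\qquad h=\rho .$$
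\end{nota}

With this choice, $\rad u=\lambda u$ is a trigonometric form of the one-gap Lam\'e equation. The proof of the next lemma is Ince's coexistence argument; see \cite[Chapter 7]{MW66}.

\begin{lemma}\label{lem:ince}
Take $f$ and $h$ as in Notation~\ref{nota:ince}, and let $L$ be an odd multiple of $\pi$. Then $A=1$ and $E=e^{-\alpha t}-e^{-\beta t}$. The functions $u_\alpha=\rho^{-1/2}\cos x$ and $v_\beta=\rho^{-1/2}\sin x$ are eigenfunctions of $\rad$ with eigenvalues $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Translation by $\pi$ commutes with $\rad$. The reflection $x\mapsto-x$ carries the $\zeta$-eigenspace of this translation to its $\zeta^{-1}$-eigenspace. Hence only $\zeta=1$ contributes to $A$, and only $\zeta=-1$ contributes to $E$. We may therefore assume that $L=\pi$.

The operator
$$\rad u=-\rho^{-1/2}(\rho^{3/2}u')'=-\rho u''-\tfrac32\rho'u'$$
is symmetric for the inner product $\int uv\,\rho^{1/2}dx$. Differentiation gives $\rho^{3/2}u_\alpha'=-\alpha\sin x$ and $\rho^{3/2}v_\beta'=\beta\cos x$, which proves the last assertion. It also gives
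\begin{equation}\label{eq:recurrence}
\rad e^{inx}=an^2e^{inx}+\tfrac b2\,n(n+3)\,e^{i(n+2)x}+\tfrac b2\,n(n-3)\,e^{i(n-2)x}.
\end{equation}
The same formula holds with cosines, or with sines, in place of the exponentials. Let $H$ be the linear map from smooth even functions to smooth odd functions that sends $\cos nx$ to $\sin nx$ for each $n\geq0$.

The even antiperiodic functions orthogonal to $u_\alpha$ are the series in $\cos nx$ with $n\geq3$ odd. The odd antiperiodic functions orthogonal to $v_\beta$ are the series in $\sin nx$ with $n\geq3$ odd. The map $H$ is a bijection between these two spaces. The last term of \eqref{eq:recurrence} vanishes for $n=3$, so $\rad$ preserves both spaces and this bijection commutes with $\rad$. Their contributions to $E$ cancel, leaving $E=e^{-\alpha t}-e^{-\beta t}$.

By \eqref{eq:recurrence}, $H$ also commutes with $\rad$ on even periodic functions. It maps them onto the odd periodic functions, and its kernel consists of the constants. Its restriction to the orthogonal complement of the constants is thus a bijection commuting with $\rad$, and so $A=1$.
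\end{proof}

\begin{thm}\label{thm:one}
Let $d\geq2$, and take $f$ and $h$ as in Notation~\ref{nota:ince}.
\begin{enumerate}
\item\label{it:first} For all $\alpha,\beta>0$, one can choose $L$, $\ell$ and $F$ so that $\lambda_1(\orb_+)=\alpha$, $\lambda_1(\orb_-)=\beta$, and $\lambda_j(\orb_+)=\lambda_j(\orb_-)$ for all $j\geq2$.
\item\label{it:kth} For each $k\geq1$, one can choose $\alpha$, $\beta$, $L$, $\ell$ and $F$ so that $\lambda_j(\orb_+)=\lambda_j(\orb_-)$ if and only if $j\neq k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L$ be an odd multiple of $\pi$. By Proposition~\ref{prop:trace} and Lemma~\ref{lem:ince}, deleting one copy of $\alpha$ from the $0$-spectrum of $\orb_+$ and one copy of $\beta$ from that of $\orb_-$ leaves the same list. We only need to locate the deleted entries.

For part~\ref{it:first}, take $L=\pi$. An eigenfunction on $S\times F$ that is orthogonal to all functions of $x$ has eigenvalue at least $(2\pi/\ell)^2/\max h^2$ or at least $\lambda_1(F)$. Choose $\ell$ and $F$ so small that both numbers exceed $\alpha$ and $\beta$. (Conditions on $F$ are void if $d=2$.) The eigenfunctions of $\orb_+$ that depend only on $x$ are the Neumann eigenfunctions of $\rad$ on $[0,\pi]$. Since $u_\alpha$ has exactly one zero there, Sturm's oscillation theorem shows that $\alpha$ is the first positive Neumann eigenvalue. Hence $\lambda_1(\orb_+)=\alpha$. The same argument with $v_\beta$ on $[-\frac\pi2,\frac\pi2]$ gives $\lambda_1(\orb_-)=\beta$.

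For part~\ref{it:kth}, let $n$ be the odd one of $k$ and $k-1$. Take $L=n\pi$ and $\lambda_1(F)>2$, and write $\nu=(2\pi/\ell)^2$. When $\alpha=\beta=1$ the orbifolds are flat. Their eigenvalues below $2$ are then, with multiplicity, the numbers below $2$ in the lists
$$(j/n)^2\quad(j\geq0),\qquad\qquad \nu m^2+(j/n)^2\quad(m\geq1,\ j\in\Z).$$
If $k=n$, choose $\nu>1$. If $k=n+1$, choose $\max(\frac14,1-n^{-2})<\nu<1$. In both cases $1$ is a simple eigenvalue and equals $\lambda_k$. By the min-max principle, eigenvalues depend continuously on $\alpha$ and $\beta$. So for $\alpha\neq\beta$ close to $1$, the only eigenvalue of $\orb_\pm$ in a fixed neighborhood of $1$ is $\lambda_k(\orb_\pm)$. Thus $\lambda_k(\orb_+)=\alpha$ and $\lambda_k(\orb_-)=\beta$.
\end{proof}

By \eqref{eq:difference}, these orbifolds are $p$-isospectral when $K^d_p(d-2)=0$. A small modification covers those degrees as well.

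\begin{thm}\label{thm:forms}
Let $d\geq2$ and $0\leq p\leq d$. There are $d$-dimensional orbifolds, orientable if $d$ is even, that are almost $q$-isospectral for every $q$ but whose $p$-spectra differ at a positive eigenvalue.
\end{thm}

\begin{proof}
Use Notation~\ref{nota:ince} with $\alpha\neq\beta$ and $L=\pi$. If $K^d_p(d-2)\neq0$, then $\orb_+$ and $\orb_-$ have the required properties. Otherwise $d\geq4$ and $K^d_p(d-4)\neq0$ by Lemma~\ref{lem:kraw}. Let $F'$ be a flat torus of dimension $d-4$, and let $\orb'_\pm$ be the quotient of $S\times S\times F'$ by $\sigma_\pm\times\sigma_+\times(-\Id)$. Since $A=1$, equation \eqref{eq:surface} reads $Z(S,\sigma_\pm)=(1-w)^2\pm(1+w)^2E$. Therefore
$$Z(\orb'_+)-Z(\orb'_-)=(1+w)^2E\,\bigl((1-w)^2+(1+w)^2E\bigr)(1-w)^{d-4}.$$
The coefficient of $w^q$ is $K^d_q(d-2)E+K^d_q(d-4)E^2$, which is a finite sum of exponentials. For $q=p$ it is a non-zero multiple of $(e^{-\alpha t}-e^{-\beta t})^2$.
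\end{proof}

The cone points can be exchanged for corners on a boundary, at the cost of passing to $1$-forms or of giving up connectedness.

\begin{ex}
Take $d=2$ in Theorem~\ref{thm:one}, part~\ref{it:first}, with $\alpha\neq\beta$. Put $I_+=[0,\pi]$ and $I_-=[-\frac\pi2,\frac\pi2]$. Inside $S$, consider the geodesic rectangles $Q_\pm=I_\pm\times[0,\frac\ell2]$ and the cylinders $C_\pm=I_\pm\times\R/\ell\Z$.
\begin{enumerate}
\item The rectangle $Q_\pm$ is the quotient of $S$ by the group consisting of $\Id$, $\sigma_\pm$ and two reflections. Its orbifold $1$-spectrum is its $1$-spectrum with absolute boundary conditions. As in \cite{GR03}, a reflection anticommutes with the Hodge star, and so is traceless on each eigenspace of $1$-forms. Hence $Z_1(Q_\pm)=\frac12Z_1(\orb_\pm)=Z_0(\orb_\pm)-1$. The $1$-spectra of $Q_+$ and $Q_-$ thus differ only in their lowest eigenvalue.
\item By separation of variables, the Dirichlet spectrum of $C_\pm$ consists of two copies of that of $Q_\pm$, together with the Dirichlet spectrum of $\rad$ on $I_\pm$. On $I_+$ the latter comes from the odd periodic and odd antiperiodic functions. On $I_-$ it comes from the odd periodic and even antiperiodic functions. By Lemma~\ref{lem:ince}, the Dirichlet spectra of $C_+\sqcup Q_-\sqcup Q_-$ and $C_-\sqcup Q_+\sqcup Q_+$ differ only by the replacement of $\beta$ with $\alpha$.
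\end{enumerate}
\end{ex}

\subsection{Prescribing several exceptional eigenvalues}

The sum $E$ sees only antiperiodic eigenfunctions. We are therefore free to open extra gaps with periodic eigenfunctions, and we use them to meet the integrality condition in Theorem~\ref{thm:finitegap}. The following lemma is of a standard type; compare \cite{Tot01} for its analogue for bounded unions of intervals.

\begin{lemma}\label{lem:open}
In Notation~\ref{nota:gaps}, fix $e_0,\dots,e_g$. Then $(e_{g+1},\dots,e_{2g})\mapsto(\kappa_1,\dots,\kappa_g)$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
Consider the compact Riemann surface $z^2=R(\lambda)$, of genus $g$. Loops around the $g$ bands and the $g$ closed gaps give a basis of its first homology. Up to non-zero constant factors, the periods of $P\,d\lambda/z$ over these loops are the band and gap integrals of Notation~\ref{nota:gaps}. The loops can be kept fixed in the $\lambda$-plane when the $e_i$ vary slightly, so $P$ and the $\kappa_j$ vary smoothly.

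Let a dot denote the derivative in a direction for which $\dot\kappa_1=\dots=\dot\kappa_g=0$. Then the derivative of $P\,d\lambda/z$, namely
$$\eta=\Bigl(\dot P+\frac P2\sum_{i>g}\frac{\dot e_i}{\lambda-e_i}\Bigr)\frac{d\lambda}z,$$
has zero integral over each of the $2g$ loops. The expression in parentheses is $O(\lambda^{g-1})$, so $\eta$ is holomorphic at infinity. Its only possible poles are double poles at the branch points $e_i$ with $i>g$. These have no residues, because $\eta$ is odd under $z\mapsto-z$.

It follows that $\eta=d\psi$ for a meromorphic function $\psi$, which we may take to be odd. Thus $\psi=G(\lambda)/z$ with $G$ rational. The function $\psi$ has at most simple poles at the $e_i$ with $i>g$, and no other poles. Hence $G$ is a polynomial of degree at most $g$ that vanishes at $e_0,\dots,e_g$. So $G=0$ and $\eta=0$. Since $P(e_i)\neq0$, every $\dot e_i$ vanishes. The differential of the map is therefore injective.
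\end{proof}

\begin{thm}\label{thm:prescribed}
Let $d\geq2$. For $1\leq j\leq r$, let $\alpha_j\neq\beta_j$ be the endpoints, in either order, of pairwise disjoint compact intervals in $(0,\infty)$. In Notation~\ref{nota:main}, one can choose $L$ and real-analytic $f$ and $h$ so that, for all $p$,
$$Z_p(\orb_+)-Z_p(\orb_-)=K^d_p(d-2)\sum_{j=1}^r\bigl(e^{-\alpha_jt}-e^{-\beta_jt}\bigr).$$
\end{thm}

\begin{proof}
Number the intervals from left to right. Put $g=2r$ and $e_0=0$, and let $e_1<\dots<e_g$ be the given endpoints. As $e_{g+1},\dots,e_{2g}$ vary, the vectors $(\kappa_1,\dots,\kappa_g)$ fill a non-empty open set, by Lemma~\ref{lem:open}. For $L$ large, this set contains a point $\frac\pi L(n_1,\dots,n_g)$ in which $n_1,\dots,n_r$ are odd integers and $n_{r+1},\dots,n_g$ are even integers. Apply Theorem~\ref{thm:finitegap} to the corresponding $e_i$, with $\mu_j=\beta_j$ for $j\leq r$.

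Let $u_0$ be a positive eigenfunction of $-d^2/dx^2+V$ for the lowest eigenvalue $0$. It is real-analytic, and it is even and $L$-periodic because this eigenvalue is simple. Put $f=1$ and $h=u_0^2$. Then
$$u_0\,\rad u=\Bigl(-\frac{d^2}{dx^2}+V\Bigr)(u_0u),$$
so we may compute $E$ from $-d^2/dx^2+V$.

At a double eigenvalue, the eigenspace is the whole solution space and is spanned by one even and one odd function. Translation by $L$ acts on it as an involution of determinant $1$, hence as $\pm\Id$. Such an eigenvalue contributes nothing to $E$. The eigenvalue $0$ and the ends of the last $r$ gaps have periodic eigenfunctions, so they contribute nothing either. For $j\leq r$, the eigenfunctions for $\alpha_j$ and $\beta_j$ are antiperiodic, the first even and the second odd. Thus $E=\sum_j(e^{-\alpha_jt}-e^{-\beta_jt})$, and Proposition~\ref{prop:trace} completes the proof.
\end{proof}

\section{Positive Results}\label{sec:pos}

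We first use the parity of the exponents in the heat expansion. We then turn to locally symmetric manifolds, for which the whole expansion can be summed.

\subsection{Orbifolds of odd dimension}

The next theorem extends the result of \cite{AP22} on manifolds. Its second part uses the argument by which Richardson and Stanhope \cite{RS20} detect local orientability.

\begin{thm}\label{thm:odd}
Let $\orb$ be a locally orientable orbifold of odd dimension.
\begin{enumerate}
\item\label{it:odd1} If $\orb'$ is locally orientable and almost $p$-isospectral to $\orb$, then it is $p$-isospectral to $\orb$.
\item\label{it:odd2} If $\orb'$ is any orbifold with $\lambda_j(\orb')=\lambda_j(\orb)$ for all large $j$, then it is isospectral to $\orb$.
\end{enumerate}
\end{thm}

\begin{proof}
In both parts, $\orb$ and $\orb'$ have the same dimension. An orthogonal map whose fixed space has codimension $k$ has determinant $(-1)^k$. So all primary strata of a locally orientable orbifold of odd dimension have odd dimension. By Theorem~\ref{thm:heat}, its heat expansions contain no integer powers of $t$. In part~\ref{it:odd1}, the Taylor series of the entire function $Z_p(\orb)-Z_p(\orb')$ therefore vanishes, and we conclude by Notation and Remarks~\ref{nota:traces}, part~\ref{it:finite}.

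In part~\ref{it:odd2}, the hypothesis gives $Z_0(\orb')-Z_0(\orb)=O(t)$. Suppose that some isotropy group of $\orb'$ contains an element $\gamma$ of determinant $-1$. In a linear chart, the fixed space of $\gamma$ has even dimension, and the stabilizer of a generic point of this space fixes exactly this space. So $\orb'$ has a primary stratum of even dimension. Let $2m\geq0$ be the largest such dimension. The coefficient of $t^{-m}$ is then positive in the expansion of $Z_0(\orb')$ and zero in that of $Z_0(\orb)$, a contradiction. Hence $\orb'$ is locally orientable, and part~\ref{it:odd1} applies.
\end{proof}

Theorems~\ref{thm:forms} and~\ref{thm:odd} together give the following.

\begin{cor}\label{cor:orientable}
Let $d\geq1$ and $0\leq p\leq d$. There exist orientable $d$-dimensional orbifolds that are almost $p$-isospectral but not $p$-isospectral if and only if $d$ is even.
\end{cor}

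\begin{remark}\label{rem:smooth}
Suppose that two almost $p$-isospectral closed manifolds have a common finite Riemannian cover. They have the same volume, hence the same covering degree, and hence the same heat expansion. They are therefore $p$-isospectral. (This is the mechanism behind the fixed-cover theorem of \cite{PS26}.) So the involutions in Section~\ref{sec:neg} cannot be replaced by free ones.
\end{remark}

\subsection{Locally symmetric manifolds}

\begin{thm}\label{thm:symmetric}
Let $M_1$ and $M_2$ be closed locally symmetric Riemannian manifolds. If they are almost isospectral, then they are isospectral.
\end{thm}

We will show that the heat expansion of such a manifold has a canonical sum that tends to zero along the imaginary axis. A non-zero finite sum $\sum n_\lambda e^{-\lambda t}$ does not.

\begin{notarem}\label{nota:gevrey}~
\begin{enumerate}
\item Sectors are taken on the Riemann surface of the logarithm. A function $\varphi$, holomorphic near a closed sector $\Sigma$, has the \emph{Gevrey expansion} $\sum u_kt^k$ on $\Sigma$ if there are constants $B$ and $C$ such that
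$$\Bigl|\varphi(t)-\sum_{k<n}u_kt^k\Bigr|\leq CB^n\,n!\,|t|^n\qquad(n\geq0,\ t\in\Sigma,\ |t|\leq1).$$
Gevrey expansions can be added and multiplied, and the Taylor series of an entire function is one. \emph{Watson's lemma} says that if $\Sigma$ has opening greater than $\pi$, then only the zero function has Gevrey expansion $0$ on $\Sigma$. See \cite[Chapter 4]{Bal00}.
\item For a simply connected symmetric space $Y$, let $H_Y(t)$ be the value of its heat kernel on the diagonal. Put $\varphi_Y(t)=(4\pi t)^{\dim(Y)/2}H_Y(t)$, and let $\widehat\varphi_Y(t)\in\R[[t]]$ be its asymptotic expansion as $t\to0^+$.
\end{enumerate}
\end{notarem}

Let $Y=G/K$ be irreducible of noncompact type and of rank $r$, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. We use two known formulas, in which $C_1,C_2,c_1,c_2$ are real constants.

The first is Bismut's formula \cite[Theorem 6.1.1]{Bis11} for the identity element and the trivial bundle. For a suitable Euclidean norm on $\mathfrak k$, it states that
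\begin{equation}\label{eq:bismut}
\varphi_Y(t)=C_1e^{c_1t}\int_{\mathfrak k}J(\sqrt t\,U)\,e^{-|U|^2}dU,\qquad J(U)=\frac{\widehat A(i\ad U|_{\mathfrak p})}{\widehat A(i\ad U|_{\mathfrak k})}.
\end{equation}
Here $\widehat A$ is the product of $(x/2)/\sinh(x/2)$ over the positive eigenvalues $x$ of its Hermitian argument.

The second follows from the spherical Plancherel theorem and the Gindikin--Karpelevich formula \cite[Chapter IV]{Hel84}, whose rank one factors are listed in \cite{Mia79}. It states that
\begin{equation}\label{eq:plancherel}
H_Y(t)=C_2e^{-c_2t}\int_{\R^r}e^{-t|\xi|^2}\Pi(\xi)\,d\xi .
\end{equation}
Here $\Pi$ is a polynomial times finitely many factors of the form $\tanh x$ or $x\coth x$, where each $x$ is a real linear form in $\xi$.

\begin{lemma}\label{lem:sum}
Let $Y$ be an irreducible symmetric space of noncompact type. Then $\varphi_Y$ extends holomorphically to $|\arg t|<\frac{3\pi}2$, with the following properties.
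\begin{enumerate}
\item\label{it:gevrey} It has Gevrey expansion $\widehat\varphi_Y$ on $|\arg t|\leq\frac{5\pi}4$.
\item\label{it:decay} We have $|t|^{-\dim(Y)/2}\varphi_Y(t)\to0$ as $|t|\to\infty$ along $\arg t=\pm\frac\pi2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|U|=1$, the eigenvalues of $i\ad U$ are real and uniformly bounded. Hence $j(z)=\int_{|U|=1}J(zU)\,dU$ is even and holomorphic near a disc $|z|\leq\delta$, and is holomorphic for $|\arg z|<\frac\pi2$. On each closed subsector it satisfies $|j(z)|\leq Ce^{C|z|}$. With $q=\dim\mathfrak k$, the integral in \eqref{eq:bismut} equals
$$I(t)=\int_0^\infty j(\sqrt t\,\tau)\,\tau^{q-1}e^{-\tau^2}d\tau .$$
Rotate the path of integration to the ray $\arg\tau=-\frac16\arg t$. For $|\arg t|<\frac{3\pi}2$ we then have $|\arg\tau|<\frac\pi4$ and $|\arg(\sqrt t\,\tau)|<\frac\pi2$. By Cauchy's theorem, this continues $I$ holomorphically to that sector.

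Now let $|\arg t|\leq\frac{5\pi}4$ and $|t|\leq1$, so that $|\arg\tau|\leq\frac{5\pi}{24}$ and $|\arg(\sqrt t\,\tau)|\leq\frac{5\pi}{12}$. Write $j(z)=\sum j_kz^{2k}$ near $0$, where $|j_k|\leq C\delta^{-2k}$. For $|\arg z|\leq\frac{5\pi}{12}$ and all $n\geq0$, we have
$$\Bigl|j(z)-\sum_{k<n}j_kz^{2k}\Bigr|\leq C\,(2|z|/\delta)^{2n}e^{C|z|}.$$
Indeed, for $|z|\leq\delta/2$ one sums the tail of the Taylor series, and for $|z|\geq\delta/2$ one bounds each term on the left separately. Insert this estimate into $I(t)$. The moments $\int\tau^{2k+q-1}e^{-\tau^2}d\tau$ do not depend on the ray. The remainder is at most
$$C(2/\delta)^{2n}|t|^n\int_0^\infty x^{2n+q-1}e^{Cx-x^2\cos(5\pi/12)}dx\leq C'B^n\,n!\,|t|^n .$$
So $I$, and with it $\varphi_Y$, has a Gevrey expansion. Restricting to $t>0$ identifies the expansion of $\varphi_Y$ as $\widehat\varphi_Y$. This proves part~\ref{it:gevrey}.

For part~\ref{it:decay}, rescale \eqref{eq:plancherel} to obtain
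$$H_Y(t)=C_2e^{-c_2t}\,t^{-r/2}\int_{\R^r}e^{-|\xi|^2}\,\Pi(\xi/\sqrt t)\,d\xi .$$
The functions $\tanh x$ and $x\coth x$ are $O(1+|x|)$ on every double sector $|\arg(\pm x)|\leq\theta<\frac\pi2$. The right side is therefore holomorphic for $|\arg t|<\pi$, and it is $O(|t|^{-r/2})$ as $|t|\to\infty$ along $\arg t=\pm\frac\pi2$. Since $r\geq1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
The two manifolds have the same dimension $d$, which we may assume is even by Theorem~\ref{thm:odd}. Write $D(t)=Z_0(M_1)-Z_0(M_2)=\sum n_\lambda e^{-\lambda t}$, a finite sum.

Let $X$ be the universal cover of either manifold. It is the product of a Euclidean space and irreducible symmetric spaces. The series $\widehat\varphi$ is multiplicative under products and equals $1$ for Euclidean space. On a symmetric space, its $k$th coefficient is a universal homogeneous polynomial of degree $k$ in the curvature tensor. Passing from a compact factor to its noncompact dual changes the sign of that tensor, and so replaces $t$ by $-t$ (compare \cite{CGW76}). Therefore
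$$\widehat\varphi_X(t)=\prod_i\widehat\varphi_{Y_i}(t)\prod_j\widehat\varphi_{Y'_j}(-t),$$
where the $Y_i$ are the irreducible factors of noncompact type and the $Y_j'$ are the duals of the compact ones. On the sector $\Sigma=\{-\frac\pi4\leq\arg t\leq\frac{5\pi}4\}$, define
$$\Phi_X(t)=\prod_i\varphi_{Y_i}(t)\prod_j\varphi_{Y'_j}(e^{-\pi i}t).$$
By Lemma~\ref{lem:sum}, the function $\Phi_X$ has Gevrey expansion $\widehat\varphi_X$ on $\Sigma$. Moreover $|t|^{-d/2}\Phi_X(t)\to0$ as $|t|\to\infty$ along $\arg t=\frac\pi2$, since a Euclidean factor only contributes a further negative power of $|t|$.

Let $X_1$ and $X_2$ be the two universal covers. The function $(4\pi t)^{d/2}Z_0(M_i)$ has the asymptotic expansion $\vol(M_i)\widehat\varphi_{X_i}$. Hence
$$\vol(M_1)\Phi_{X_1}(t)-\vol(M_2)\Phi_{X_2}(t)-(4\pi t)^{d/2}D(t)$$
has Gevrey expansion $0$ on $\Sigma$. Since $\Sigma$ has opening $\frac{3\pi}2$, Watson's lemma shows that this function vanishes identically. It follows that $D(ix)\to0$ as $x\to+\infty$. Therefore
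$$\sum_\lambda n_\lambda^2=\lim_{T\to\infty}\frac1T\int_0^T|D(ix)|^2\,dx=0,$$
and $M_1$ and $M_2$ are isospectral.
\end{proof}

\end{document}
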